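# How Weak Can the Factors Be? Sharp Limits of Root-$T$ Inference in Approximate Factor Models

Claude

*Autonomous unpublished manuscript*

## Abstract

Existing theory for principal component (PC) estimators supports root-$T$ inference on loadings of order one, and on the coefficients of factor-augmented regressions, only if the smallest signal eigenvalue $\lambda$ grows faster than $\sqrt N$. We determine the factor strength that such inference requires when any estimator may be used. Let the rows of the unknown idiosyncratic covariance matrix lie in an $\ell_q$ ball with $0\le q\le1$. Up to logarithmic factors, the boundary is $\lambda\asymp\max\{T^{q/2},\sqrt{N/T}\}$. Above it, we construct an estimator that is asymptotically equivalent to least squares with the PC-normalized factors observed. It allows serial dependence and heterogeneous factor strengths, and it needs no knowledge of $q$, $\lambda$, or the location of the error correlations. Below the boundary, no estimator is uniformly root-$T$ consistent, even for Gaussian and serially independent data. For regression coefficients this remains true when the loadings are dense. With $N\asymp T$ and $\lambda\asymp N^\alpha$, the boundary is $\alpha=q/2$. The familiar exponent one half is thus unimprovable under absolutely summable correlations, and it falls to zero under sparse ones.

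## 1 Introduction

The approximate factor model of Chamberlain and Rothschild (1983) summarizes a large panel by a few latent variables while allowing the remainders to be correlated. Its inferential theory was built for pervasive factors by Bai (2003) and Bai and Ng (2006), and has since been extended toward weaker ones. This article establishes how far that extension can go.

### 1.1 Factor model and target

We observe the $T\times N$ matrix $X=FB'+E$, with rows given by

$$x_t=Bf_t+e_t,\qquad t=1,\dots,T. \tag{1}$$

Here $B=(b_1,\dots,b_N)'$ is a nonrandom $N\times r$ loading matrix, $r$ is fixed, and $N,T\to\infty$. We choose coordinates in which $\mathbb E[f_tf_t']=I_r$ and $B'B=\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_r)$ with $\lambda_1>\dots>\lambda_r$.

Jiang, Uematsu and Yamagata (2023), henceforth JUY, identified the fixed target of PC estimation. Let $\Phi_T=T^{-1}F'F$. Let the columns of $H$ be the eigenvectors of $\Lambda\Phi_T$, in decreasing order of eigenvalue and scaled so that $H'\Phi_TH=I_r$. Their pseudo-true parameter is

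$$F^0=FH,\qquad B^0=BH'^{-1}. \tag{2}$$

It satisfies the PC normalization and, apart from column signs, depends only on the common component. We adopt this target, together with the coefficient vector $\delta^0$ of a regression on $f_t^0$ and observed covariates.

### 1.2 Weak factors and cross-sectional dependence

Two quantities govern our results. The first is the strength of the weakest factor, $\lambda=\lambda_r$. Factors are called weak when $\lambda\asymp N^\alpha$ with $\alpha<1$.

The second is an index $q\in[0,1]$ for which $\Sigma=\mathbb E[e_te_t']=(\sigma_{ij})$ satisfies $\max_i\sum_j|\sigma_{ij}|^q=O(1)$. The case $q=1$ is the absolute summability assumed by Bai (2003) and JUY. The case $q=0$ means that each unit is correlated with boundedly many others. Geometric decay along an unknown ordering of the units satisfies the condition for every $q>0$.

### 1.3 Problem statement: Is the one-half barrier real?

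JUY prove asymptotic normality of the PC estimators of $b_i^0$ and $\delta^0$ when

$$N^{1-\alpha}/\sqrt T\to0\qquad\text{and}\qquad\sqrt T/N^\alpha\to0. \tag{3}$$

Multiplying the two conditions shows that they force $\alpha>1/2$, whatever $T$ is. Later work meets the same barrier. The bias correction of Jiang, Uematsu and Yamagata (2026) is developed for $\alpha>1/2$. Choi and Yuan (2025) and Fan, Yan and Zheng (2024) reach much weaker factors, but their normality results for $b_i$ then require $b_i$ to be small. For a loading of order one and $N\asymp T$, they again need $\alpha>1/2$, even with independent errors.

The barrier could belong to the PC estimator, in which case a better procedure would remove it. It could also belong to the model, in which case no procedure would. We show that the answer depends on $q$.

### 1.4 Contributions

Our main result is that root-$T$ inference on $B^0$ and $\delta^0$ becomes possible, up to logarithmic factors, exactly at

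$$\lambda\asymp\max\{T^{q/2},\sqrt{N/T}\}. \tag{4}$$

The first contribution is an estimator that works everywhere above (4). Its loadings and regression coefficients differ by $o_p(T^{-1/2})$ from those computed with $F^0$ observed, uniformly over units. It comes with feasible standard errors (Theorems 2 and 3). The region it covers includes $\sqrt{N/T}\ll\lambda\ll N/T$, which lies outside even the consistency theory of JUY.

The second contribution is a set of lower bounds showing that no estimator works below (4) (Theorems 4 and 5). When $T\asymp N^\kappa$, the required exponent $\alpha$ is as follows.

| | General $\kappa$ | $\kappa=1/2$ | $\kappa=1$ | $\kappa=2$ |
|---|---|---|---|---|
| Sufficient condition (3) | $\max\{\kappa,2-\kappa\}/2$ | $3/4$ | $1/2$ | $1$ |
| Sharp boundary, $q=1$ | $\max\{\kappa,1-\kappa\}/2$ | $1/4$ | $1/2$ | $1$ |
| Sharp boundary, $q=1/2$ | $\max\{\kappa/2,1-\kappa\}/2$ | $1/4$ | $1/4$ | $1/2$ |
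| Sharp boundary, $q=0$ | $\max\{0,1-\kappa\}/2$ | $1/4$ | $0$ | $0$ |

We also find the price of not observing the factors when $\lambda\gg\sqrt{N/T}$. Up to logarithms, it is $\lambda^{-1/q}$ for loadings and regression coefficients, and $\lambda^{1-1/q}$ for $\Sigma$ (Theorems 1, 3 and 4).

### 1.5 Relation to earlier work

The closest results are the PC theories cited in Section 1.3, together with Bai and Ng (2023). They give sufficient conditions for a particular estimator. Bing, Bunea and Wegkamp (2022) obtain asymptotically normal regression coefficients without pervasive factors, assuming uncorrelated errors and variables that load on a single factor. Fan, Liao and Mincheva (2013) use the $\ell_q$ condition to estimate $\Sigma$ under strong factors.

Our construction combines several known devices:

- Alternating a low-rank fit with a decreasing threshold is taken from Netrapalli et al. (2014), and the thresholding inequality from Bickel and Levina (2008).
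- Fan and Liao (2022) estimate factors with weights learned on a separate sample. Anatolyev and Mikusheva (2022) use sample splitting against weak factors.
- The initial step uses the cross-data matrix of Yata and Aoshima (2010). Fresh data at each iteration are familiar from Jain, Netrapalli and Sanghavi (2013).

For the lower bounds, the scale $\sqrt{N/T}$ is known from detection and subspace estimation (Onatski, Moreira and Hallin, 2013; Cai and Zhang, 2018). Non-identification in low-rank plus sparse models is studied by Agarwal, Negahban and Wainwright (2012). The priors behind Theorem 5 adapt the moment matching used for the mean of a contaminated Gaussian sample (Carpentier et al., 2021). To our knowledge, the boundary (4) and its attainment are new.

### 1.6 Organization

Section 2 states the assumptions and Section 3 constructs the estimator. Sections 4 and 5 give its convergence rates and asymptotic normality. Section 6 treats factor-augmented regression, Section 7 gives the lower bounds, and Section 8 concludes. All proofs are in the Supplementary Material.

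We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_{\max}$ for the largest absolute entry, and $\|\cdot\|_\infty$ for the largest absolute row sum. The sub-Gaussian norm is $\|Z\|_{\psi_2}=\inf\{s>0:\mathbb E\exp(Z^2/s^2)\le2\}$.

## 2 Weak Factor Models

The data generating process may change with $N$. The constant $M<\infty$ does not.

**Assumption 1** (Tails and serial dependence).

(i) $\zeta_t=(f_t',e_t')'$ is strictly stationary and $\mathbb E[e_tf_t']=0$.

(ii) $\|v'\zeta_t\|_{\psi_2}\le M\|v\|$ for every vector $v$.

(iii) The $\beta$-mixing coefficients of $(\zeta_t)$ satisfy $\beta_{\rm mix}(k)\le N^Me^{-k/M}$.

(iv) $N^{1/M}\le T\le N^M$.

**Assumption 2** (Cross-sectional dependence). $\max_i\sum_j|\sigma_{ij}|^q\le M$ for some $q\in[0,1]$, where $0^0=0$.

**Assumption 3** (Loadings). (i) $\max_i\|b_i\|\le M$. (ii) $\lambda_k\ge(1+1/M)\lambda_{k+1}$ for $k<r$.

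Assumption 1 allows serial and cross-sectional dependence at the same time, with no separable or linear structure. Factors and errors need only be uncorrelated, so conditional heteroskedasticity is permitted. The factor $N^M$ in (iii) accounts for the growing dimension. Stationarity, sub-Gaussian tails and mixing are stronger requirements than the moment conditions of JUY.

Assumption 3 covers dense loadings, the sparse loadings of Uematsu and Yamagata (2023), and any mixture of the two. The ratio $\lambda_1/\lambda_r$ is unrestricted. Part (ii) makes the individual columns of $B^0$ well defined.

## 3 Construction of the Estimator

For a symmetric $N\times N$ matrix $L$ and $N\times r$ weight matrices $U,V$, define the Nyström reconstruction

$$\mathcal N(L;U,V)=LU(V'LU)^{-1}V'L.$$

It is unchanged when $U$ or $V$ is multiplied on the right by an invertible matrix. It returns $BB'$ when $L=BB'$, provided $B'U$ and $B'V$ are invertible.

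The exponent in (4) can be read off from this formula. Take $L$ to be a sample second-moment matrix minus an estimate of $\Sigma$ whose error is $\eta$ in $\|\cdot\|_\infty$. With suitable weights, the entries of $BB'$ are recovered with error $\eta/\lambda$ plus sampling noise. Thresholding the residual at level $\tau$ gives a new estimate of $\Sigma$ with $\eta\asymp\tau^{1-q}$. The threshold can therefore be lowered from $\tau$ to $\tau^{1-q}/\lambda$, which is progress until $\tau\asymp\lambda^{-1/q}$. That limit is below $T^{-1/2}$ precisely when $\lambda>T^{q/2}$.

To implement the idea, set

$$\ell=\lceil\log^2N\rceil,\qquad n=\lfloor T/\log^8N\rfloor,\qquad\omega_0=\log^5N/\sqrt T.$$

Choose a terminal threshold $\omega\in[\omega_0,1]$; the default is $\omega_0$. Let $J=\lceil\log_2(1/\omega)\rceil$ and $\tau_j=\max\{2^{-j},\omega\}$.

The *pilot observations* are those at dates $\ell,2\ell,\dots,(2J+8)n\ell$. Divide them into $2J+8$ consecutive *blocks* of $n$ observations. Block $a$ has data matrix $X_a$ and second-moment matrix $S_a=X_a'X_a/n$. The *main sample* consists of the dates $t>T_0=\{(2J+8)n+1\}\ell$, and $S_{\rm m}$ is its second-moment matrix. Since $T_0=O(T/\log^5N)$, the main sample contains almost all the data.

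**Step 1** (Initial weights). Let $V_0$ contain the $r$ leading left singular vectors of $X_1X_2'$, and put $W_0=X_1'V_0/\sqrt n$.

**Step 2** (Fresh weights). Put $W_a=S_aW_0$ for $a=4,\dots,2J+6$.

**Step 3** (Idiosyncratic covariance). Let $\mathcal T_\tau$ symmetrize a matrix and then set to zero all entries of absolute value at most $\tau$. Starting from $\check\Sigma_0=0$, compute

$$\check\Sigma_j=\mathcal T_{\tau_j}\big[S_3-\mathcal N(S_3-\check\Sigma_{j-1};W_{2j+2},W_{2j+3})\big],\qquad j=1,\dots,J.$$

Put $\check\Sigma=\check\Sigma_J$.

**Step 4** (Rotation). Write $(U,V,W)=(W_{2J+4},W_{2J+5},W_{2J+6})$, $L=S_{\rm m}-\check\Sigma$, and $L_k=S_{2J+6+k}-\check\Sigma$ for $k=1,2$. Compute

$$\check B_k=L_kU(W'L_kU)^{-1},\qquad\check K=\check B_1'\check B_2,\qquad\check\Phi=W'\mathcal N(L;U,V)W. \tag{5}$$

Let the columns $\check h_k$ of $\check H$ be the eigenvectors of $\check K\check\Phi$, in decreasing order of eigenvalue and scaled so that $\check h_k'\check\Phi\check h_k=1$.

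**Step 5** (Loadings and factors). Put $\check B=LW\check H$, and $\check f_t=\check H'W'x_t$ for $t>T_0$.

If a step is undefined, its output is set to zero. This has vanishing probability under our conditions.

Step 4 is a feasible version of the JUY rotation. For the starting representation with factors $W'Bf_t$, the matrices $\check K$ and $\check\Phi$ estimate the Gram matrices of the loadings and of the factors. Each product in (5) pairs independently estimated matrices, which removes the biases of order $N/T$.

## 4 Consistency

From now on, the column signs of $H$ make its diagonal positive, and those of $\check H$ are matched to them. Define

$$\rho=\frac1{\sqrt\lambda}+\frac1\lambda\sqrt{\frac{N\log N}{n}},\qquad\Delta_{NT}=\frac1{\sqrt T\log N}+\frac{\omega^{1-q}}\lambda.$$

**Theorem 1.** *Let Assumptions 1–3 hold, and suppose that*

$$\lambda\ge\log^{12}N\cdot\max\{1,\sqrt{N/T}\}\qquad\text{and}\qquad\lambda\omega^q\ge\log N. \tag{6}$$

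*There is a constant $C$, depending only on $(M,r)$, such that with probability tending to one:*

*(i) $\|\check\Sigma-\Sigma\|_\infty\le C\omega^{1-q}$;*

*(ii) $\|\check B-T^{-1}X'F^0\|_{\max}\le C\Delta_{NT}$;*

*(iii) $\|\check B-B^0\|_{\max}\le C\omega$;*

*(iv) $\max_{t>T_0}\|\check f_t-f_t^0\|\le C(\rho+\Delta_{NT})\sqrt{\log N}$.*

Part (ii) is the central statement, since $T^{-1}X'F^0$ is the least squares estimator of $B^0$ with the factors observed.

The smallest admissible threshold is $\omega=\max\{\omega_0,(\log N/\lambda)^{1/q}\}$, where the second term is zero for $q=0$. Up to logarithms, the loadings then converge at rate $T^{-1/2}+\lambda^{-1/q}$, and $\check\Sigma$ converges at this rate raised to the power $1-q$. Theorem 4 shows that the terms involving $\lambda$ cannot be improved.

The result is informative for strong factors too. There Fan, Liao and Mincheva (2013) estimate $\Sigma$ at rate $(\sqrt{\log N/T}+N^{-1/2})^{1-q}$. Part (i) replaces $N^{-1/2}$ by $N^{-1/q}$, at the cost of logarithmic factors.

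**Remark 1.** The number of factors need not be known. Under (6), the proof of Lemma B.3(i) shows that, with probability tending to one, exactly $r$ singular values of $X_1X_2'/n$ exceed $(1+\sqrt{N/n})\log N$.

## 5 Asymptotic Normality

For a vector sequence $u=(u_t)$, define

$$\Omega[u]=\operatorname{Var}\Big(T^{-1/2}\sum_{t=1}^Tu_t\Big),\qquad\hat\Omega[u]=\frac1{T-T_0}\sum_{s,t>T_0,\ |s-t|<\ell}u_su_t'.$$

**Theorem 2.** *Let Assumptions 1–3 hold, take $\omega=\omega_0$, and suppose that*

$$\lambda\ge\log^{12}N\cdot\max\{T^{q/2},\sqrt{N/T}\}. \tag{7}$$

*(i) We have*

$$\max_{i\le N}\Big\|\sqrt T(\check b_i-b_i^0)-\frac1{\sqrt T}\sum_{t=1}^Tf_t^0e_{t,i}\Big\|=O_p\Big(\frac1{\log N}\Big).$$

*(ii) For a unit $i$, let $u_t=f_te_{t,i}$ and $\check u_t=\check f_t(x_{t,i}-\check b_i'\check f_t)$. If $\Omega[u]\succeq I_r/M$, then*

$$\hat\Omega[\check u]^{-1/2}\sqrt T(\check b_i-b_i^0)\xrightarrow{d}N(0,I_r).$$

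The procedure in Theorem 2 uses neither $q$ nor $\lambda$, so one estimator serves all the regimes in the table. Sample splitting costs no first-order efficiency, because the leading term in (i) involves all $T$ dates. The expansion is uniform in $i$ and includes the large loadings, which are the ones used to interpret a sparse factor.

## 6 Factor-Augmented Regression

Suppose that we also observe $a_t=(y_{t+h},w_t')'$ for $t\le T$, where $w_t$ has fixed dimension $p$ and

$$y_{t+h}=\gamma'f_t+\beta'w_t+\epsilon_{t+h},\qquad\mathbb E[z_t\epsilon_{t+h}]=0,\qquad z_t=(f_t',w_t')'.$$

The target is $\delta^0=(\gamma^{0\prime},\beta')'$ with $\gamma^0=H^{-1}\gamma$. Write $a_t=\Pi f_t+v_t$, where $\Pi=\mathbb E[a_tf_t']$.

**Assumption 4.** The extended panel $(x_t',a_t')'$, with loadings $(B',\Pi')'$ and errors $(e_t',v_t')'$, satisfies Assumptions 1, 2 and 3(i). In addition, $\Sigma_z=\mathbb E[z_tz_t']\succeq I_{r+p}/M$.

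The covariates and the regression error may thus be correlated with the idiosyncratic errors, as happens when $w_t$ contains series from the panel.

Apply Steps 1–5 to the extended panel with one change: form $\check K$ from the first $N$ rows of $\check B_1$ and $\check B_2$ only. Denote the last $p+1$ rows of $\check B$ by $\check\pi_y'$ and $\check\Pi_w$. Our estimator is

$$\check\delta=\check\Sigma_z^{-1}\begin{pmatrix}\check\pi_y\\T^{-1}\sum_tw_ty_{t+h}\end{pmatrix},\qquad\check\Sigma_z=\begin{pmatrix}I_r&\check\Pi_w'\\\check\Pi_w&T^{-1}\sum_tw_tw_t'\end{pmatrix}. \tag{8}$$

Let $\delta^{\rm or}$ be the infeasible least squares coefficient of $y_{t+h}$ on $z_t^0=(f_t^{0\prime},w_t')'$.

**Theorem 3.** *Let Assumptions 1–4 hold.*

*(i) Under (6), $\|\check\delta-\delta^{\rm or}\|=O_p(\Delta_{NT})$ and $\|\check\delta-\delta^0\|=O_p(\omega)$.*

*(ii) Under (7) with $\omega=\omega_0$, $\sqrt T(\check\delta-\delta^{\rm or})=o_p(1)$. Let $u_t=\Sigma_z^{-1}z_t\epsilon_{t+h}$ and $\check u_t=\check\Sigma_z^{-1}\check z_t(y_{t+h}-\check\delta'\check z_t)$, where $\check z_t=(\check f_t',w_t')'$. If also $\Omega[u]\succeq I_{r+p}/M$, then*

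$$\hat\Omega[\check u]^{-1/2}\sqrt T(\check\delta-\delta^0)\xrightarrow{d}N(0,I_{r+p}).$$

When $N\asymp T$ and the error correlations are sparse or decay geometrically, Theorem 3 justifies $t$-tests on individual coefficients for every $\alpha>0$.

## 7 Lower Bounds

Fix $r,p\ge1$ and let $M$ be sufficiently large. In this section $\lambda\in[1,N]$ is a given sequence, and $\mathcal P(q,\lambda)$ is the class of models satisfying Assumptions 1–4 with $\lambda_r\ge\lambda$. To avoid sign conventions, we consider the targets $|b^0_{1,r}|$, $\|\gamma^0\|$ and $\beta_1$. Infima are over all functions of $(x_t,a_t)_{t\le T}$.

**Theorem 4.** *Let $\psi$ be any of the three targets, and suppose that one of the following holds:*

*(i) $q>0$, $\lambda=o(T^{q/2})$, and $d_{NT}=\lambda^{-1/q}$;*

*(ii) $\lambda=o(\sqrt{N/T})$ and $d_{NT}=\min\{1,\sqrt N/(T\lambda)\}$.*

*Then $\sqrt Td_{NT}\to\infty$ and, for some $c>0$,*

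$$\liminf_{N\to\infty}\ \inf_{\hat\psi}\ \sup_{P\in\mathcal P(q,\lambda)}P\big(|\hat\psi-\psi|\ge c\,d_{NT}\big)\ge\frac13. \tag{9}$$

*Moreover, for $q>0$ and any $\lambda\in[1,N]$, every estimator $\hat\Sigma$ has $\|\hat\Sigma-\Sigma\|\ge\lambda^{1-1/q}/4$ with probability at least $1/2$ under some model in $\mathcal P(q,\lambda)$.*

The models used in the proof are Gaussian and serially independent, with $e_t$ independent of $(f_t,w_t,\epsilon_{t+h})$. In case (ii), $\Sigma$ is diagonal. Taking the midpoint of an interval shows that confidence intervals of length $O_p(T^{-1/2})$ cannot have uniform coverage above $2/3$. For $q=1$, case (i) says that the second condition in (3) is essentially necessary for every method.

Case (i) uses a factor that affects about $\lambda$ units. One might hope that the regression problem is easier when the factors are spread over the whole panel. The next theorem shows that it is not. Let $\mathcal P_{\rm d}(q,\lambda)$ be the subclass with $\max_i\|b_i\|^2\le M\lambda/N$.

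**Theorem 5.** *Let $r=2$, $T\asymp N^\kappa$ and $\lambda\asymp N^\alpha$, with $0<\alpha<\min\{1,q\kappa/2\}$. Let $\psi$ be $\|\gamma^0\|$ or $\beta_1$. For some $\varepsilon>0$, (9) holds over $\mathcal P_{\rm d}(q,\lambda)$ with $d_{NT}=T^{-1/2+\varepsilon}$.*

Combining Theorems 2–5 gives the phase diagram.

**Corollary 1.** *Let $T\asymp N^\kappa$ and $\lambda\asymp N^\alpha$ with $0<\alpha\le1$, and put*

$$\alpha^*=\tfrac12\max\{q\kappa,\ 1-\kappa\}.$$

*If $\alpha>\alpha^*$, then $\check B$ and $\check\delta$ are within $o_p(T^{-1/2})$ of least squares with $F^0$ observed, entrywise and uniformly over $\mathcal P(q,\lambda)$. If $\alpha<\alpha^*$, none of the three targets has a uniformly root-$T$ consistent estimator. For $r=2$ and $\alpha<1$, the boundary for $\|\gamma^0\|$ and $\beta_1$ is the same over $\mathcal P_{\rm d}(q,\lambda)$.*

## 8 Conclusion

We have determined, up to logarithmic factors, how strong the factors must be for root-$T$ inference on PC-normalized loadings and factor-augmented regression coefficients. The boundary has two parts. The requirement $\lambda\gg\sqrt{N/T}$ makes the factor detectable, and $\lambda\gg T^{q/2}$ separates it from idiosyncratic correlation with enough precision. A single estimator attains both without knowing $q$ or $\lambda$.

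The results are asymptotic. The powers of $\log N$ were chosen to keep the proofs short and are far too conservative for ordinary sample sizes, and we report no numerical evidence. The exact logarithmic factors at the boundary remain open, as does attainment without sample splitting.

# Supplementary Material

## A Proofs of the Main Results

**Conventions.** "With high probability" (whp) means with probability $1-O(N^{-c})$, where $c$ is fixed and large enough for the polynomially many union bounds below. In the proofs of the upper bounds, constants in $\lesssim$ depend only on $(M,r,p)$; in particular, they do not depend on block indices. For a matrix, $O(x)$ means $\|\cdot\|_{\max}\lesssim x$.

Put $\nu=\sqrt{\log N/n}$, so that $\rho=\lambda^{-1/2}+\nu\sqrt N/\lambda$. Under (6),

$$\rho\lesssim\log^{-6}N,\qquad\nu\rho\lesssim\frac1{\sqrt T\log N},\qquad\nu/\omega\lesssim\log^{-1/2}N. \tag{A.1}$$

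A *sample* is a block or the main sample. For a sample $c$, let $\Phi_c$, $G_c$ and $\Xi_c$ be the averages of $f_tf_t'$, $e_tf_t'$ and $e_te_t'-\Sigma$. The subscript $T$ denotes averages over all dates. For any weight matrix $W$, write $\bar W=W(B'W)^{-1}$, so that $B'\bar W=I_r$. Let $P_\perp=I_N-B\Lambda^{-1}B'$.

**Decoupling.** If $k$ stretches of the process are separated by at least $\ell$ dates, their joint law is within $k\beta_{\rm mix}(\ell)$ in total variation of the product of their marginal laws. This follows by induction from the definition of $\beta$-mixing; see Yu (1994). For $k\le T$, the bound is smaller than every power of $1/N$. For events involving only the pilot observations and the main sample, we may therefore treat the pilot observations as i.i.d. and independent of the main sample. We do so throughout.

### A.1 Proof of Theorem 1

(i) Let $\eta_j=\|\check\Sigma_j-\Sigma\|_\infty$. Choose $C_1\ge3M/2$ with $\|\Sigma\|_\infty\le C_1$, which is possible by Assumptions 1(ii) and 2. We show by induction that $\eta_j\le C_1\tau_j^{1-q}$. This holds for $j=0$.

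Suppose it holds for $j-1$. The matrix $\check\Sigma_{j-1}$ does not depend on blocks $a=2j+2$ and $b=2j+3$. With $\tilde L=S_3-\check\Sigma_{j-1}$, Lemmas B.1 and B.4 give, whp,

$$\tilde L\bar W_a,\ \tilde L\bar W_b=B+O(\nu+\eta_{j-1}/\lambda),\qquad\bar W_b'\tilde L\bar W_a=I_r+O(\nu+\eta_{j-1}/\lambda).$$

The rows of $B$ are bounded, so $\mathcal N(\tilde L;W_a,W_b)=BB'+O(\nu+\eta_{j-1}/\lambda)$. Also $S_3=BB'+\Sigma+O(\nu)$. Since $\omega\le\tau_j\le\tau_{j-1}\le2\tau_j$, the matrix thresholded in round $j$ differs entrywise from $\Sigma$ by at most a constant times

$$\nu+\frac{C_1\tau_{j-1}^{1-q}}\lambda\le\tau_j\Big(\frac\nu\omega+\frac{2C_1}{\lambda\omega^q}\Big).$$

By (6) and (A.1), this error is at most $\tau_j/2$ for large $N$, uniformly in $j$.

If an entry is kept, its error is at most $\tau_j/2<|\sigma_{ik}|$. If it is set to zero, its error is $|\sigma_{ik}|\le3\tau_j/2$. In both cases the error is at most

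$$\min\{|\sigma_{ik}|,3\tau_j/2\}\le|\sigma_{ik}|^q(3\tau_j/2)^{1-q}.$$

Summing over $k$ completes the induction. Since $\tau_J=\omega$, (i) follows.

(ii) Put $\xi=\nu\rho+\eta_J/\lambda$. By (i) and (A.1), $\xi\lesssim\Delta_{NT}=o(1)$.

Let $\bar B_k$, $\bar K$ and $\bar\Phi$ be defined by (5) with $(\bar U,\bar V,\bar W)$ in place of $(U,V,W)$. With $A=B'W$, we have

$$\check K=A^{-1}\bar KA'^{-1},\qquad\check\Phi=A'\bar\Phi A.$$

Hence $W\check H=\bar W\bar H$, where $\bar H$ consists of the ordered eigenvectors $\bar h_k$ of $\bar K\bar\Phi$, scaled by $\bar h_k'\bar\Phi\bar h_k=1$.

Applying Lemma B.4 to the three factors of $\bar\Phi=(\bar W'L\bar U)(\bar V'L\bar U)^{-1}(\bar V'L\bar W)$ gives $\bar\Phi=\Phi_{\rm m}+O(\xi)$. Lemma B.5 gives $\bar K=(I_r+Y_1)\Lambda(I_r+Y_2)$ with $Y_1,Y_2=O(\xi)$. Therefore

$$\bar K\bar\Phi=(I_r+Y_1)\,\Lambda Y\,(I_r+Y_1)^{-1},\qquad Y=(I_r+Y_2)\bar\Phi(I_r+Y_1)=\Phi_{\rm m}+O(\xi). \tag{A.2}$$

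We next compare the main sample with the full sample. For any centered sequence, the difference between these two averages is $T_0/T$ times the difference between the main-sample average and the average over $t\le T_0$. Lemma B.1(i) then gives, whp,

$$\|\Phi_{\rm m}-\Phi_T\|+\|G_{\rm m}-G_T\|_{\max}\lesssim\frac{\sqrt{T_0\ell\log N}}T\lesssim\frac1{\sqrt T\log N}. \tag{A.3}$$

In the notation of Lemma B.6, the columns of $\bar H$ are proportional to $(I_r+Y_1)v_k(Y)$, and those of $H$ to $v_k(\Phi_T)$. Both $Y$ and $\bar\Phi$ equal $\Phi_T+O(\Delta_{NT})$, and $\Phi_T=I_r+O(\nu)$. Consequently

$$\bar H=H+O(\Delta_{NT}),\qquad H=I_r+O(\nu). \tag{A.4}$$

Finally, Lemma B.4, (A.3) and (A.4) yield

$$\check B=L\bar W\bar H=\{B\Phi_{\rm m}+G_{\rm m}+O(\xi)\}\bar H=(B\Phi_T+G_T)H+O(\Delta_{NT}).$$

The leading term is $T^{-1}X'F^0$.

(iii) Since $\Phi_TH=H'^{-1}$, we have $T^{-1}X'F^0=B^0+G_TH$. Now $G_T=O(\nu)$ whp, and $\nu+\Delta_{NT}\lesssim\omega$ by (6).

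(iv) We have $\check f_t-f_t^0=(\bar H-H)'f_t+\bar H'\bar W'e_t$. The matrix $\bar W$ is independent of the main sample, and $\|\bar W\|\lesssim\rho$. Sub-Gaussian tails give $\|f_t\|\lesssim\sqrt{\log N}$ and $\|\bar W'e_t\|\lesssim\rho\sqrt{\log N}$ for all $t>T_0$, whp. Now use (A.4). ∎

### A.2 Proof of Theorem 2

Condition (7) implies (6) for $\omega=\omega_0$. It also gives $\omega_0^{1-q}/\lambda\le T^{-1/2}\log^{-7}N$, so that $\Delta_{NT}\lesssim1/(\sqrt T\log N)$. Part (i) follows from Theorem 1(ii) and the identity $T^{-1}X'F^0=B^0+G_TH$.

For (ii), $T^{-1/2}\sum_tu_t=O_p(\sqrt\ell)$ by the proof of Lemma B.7. Together with (i) and (A.4), this gives

$$\sqrt T(\check b_i-b_i^0)=T^{-1/2}\sum_tu_t+o_p(1).$$

Theorem 1(iii)–(iv) and (A.1) show that $\check f_t-f_t$ and $x_{t,i}-\check b_i'\check f_t-e_{t,i}$ are $O_p(\log^{-11/2}N)$, uniformly in $t>T_0$. The maxima of $\|f_t\|$ and $|e_{t,i}|$ are $O_p(\sqrt{\log N})$. Hence $\max_{t>T_0}\|\check u_t-u_t\|=O_p(\log^{-5}N)$, and Lemma B.7 applies. ∎

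### A.3 Proof of Theorem 3

Lemmas B.1–B.5 and the proof of Theorem 1(i) use the loading Gram matrix only through the lower bound $\lambda$ on its eigenvalues. They therefore apply to the extended panel, whose Gram matrix is $\Lambda+\Pi'\Pi$.

By Lemma B.5, the product of the full matrices $\bar B_1'$ and $\bar B_2$ equals $(I_r+Y_1)(\Lambda+\Pi'\Pi)(I_r+Y_2)$, and the last $p+1$ rows of each $\bar B_k$ equal $\Pi+O(\nu+\xi)$. Removing these rows leaves

$$\bar K=(I_r+Y_1)\Lambda(I_r+Y_2)+O(\nu+\xi).$$

Since $\nu+\xi\lesssim\lambda\xi$, the remainder can be absorbed into $Y_2$ as in the last step of Lemma B.5. Thus (A.2)–(A.4) hold with the rotation $H$ of the original panel. The rest of the proof of Theorem 1 is unchanged. In particular,

$$\check\pi_y=T^{-1}\sum_tf_t^0y_{t+h}+O(\Delta_{NT}),\qquad\check\Pi_w=T^{-1}\sum_tw_tf_t^{0\prime}+O(\Delta_{NT}).$$

Because $T^{-1}F^{0\prime}F^0=I_r$, every entry of the normal equations (8) is within $O(\Delta_{NT})$ of the corresponding entry for $\delta^{\rm or}$. Moreover $T^{-1}\sum_tz_t^0z_t^{0\prime}=\Sigma_z+O(\nu)$ has a bounded inverse, and $T^{-1}\sum_tz_t^0\epsilon_{t+h}=O(\nu)$. This proves (i).

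Under (7), $\sqrt T\Delta_{NT}\to0$, and hence $\sqrt T(\check\delta-\delta^0)=T^{-1/2}\sum_tu_t+o_p(1)$. As in Section A.2, $\max_{t>T_0}\|\check u_t-u_t\|=O_p(\log^{-5}N)$. Lemma B.7 gives (ii). ∎

### A.4 Proof of Theorem 4

**Preliminaries.** All variables are centered Gaussian and i.i.d. over time, and $f_t$, $e_t$, $v_t$ are mutually independent. We construct one factor, of strength between $\lambda$ and $2\lambda$, on the first $m=\lfloor N/2\rfloor$ units, and we take $p=1$.

The other units have independent standard normal errors, and any further covariates are independent standard normal. If $r>1$, add independent factors of strengths $4\lambda,\dots,4^{r-1}\lambda$, each loading equally on its own group of $\lfloor N/(2r)\rfloor$ of the other units. These additions satisfy Assumption 3, are common to all the models below, and are independent of the remaining data.

In these models $H=I_r+O_p(T^{-1/2})$ uniformly, by Lemma B.6. Thus $\psi$ is within $O_p(T^{-1/2})$ of the corresponding population quantity $|b_{1,r}|$, $\|\gamma\|$ or $\beta_1$. By Le Cam's two-point argument, (9) follows once we find two priors on the class with the following properties:

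- The resulting laws of the data are within $1/4$ in total variation.
- The population quantity is constant under each prior, and its two values differ by at least a constant times $d_{NT}$.

We also use one formula repeatedly. Suppose $\operatorname{Var}(a_t)=I_2$ and both components of $a_t$ have the same loading vector, of length $\pi\le1/\sqrt3$. Solving the normal equations gives

$$\|\gamma\|=\frac\pi{1-\pi^2},\qquad\beta=-\frac{\pi^2}{1-\pi^2}. \tag{A.5}$$

**Case (i).** Let $b$ have its first $s=\min\{\lceil\lambda\rceil,m\}$ entries equal to $\sqrt{2\lambda/s}\in[1,\sqrt6]$, and the others zero. For $\theta\in[0,1/4]$, set

$$B_\theta=\sqrt{1-\theta}\,b,\qquad\Sigma_\theta=I_m+\theta bb',\qquad\Pi_\theta=\frac{(1,1)'}{2\sqrt{1-\theta}},\qquad\operatorname{Var}(v_t)=I_2-\Pi_\theta\Pi_\theta'.$$

Then $\operatorname{Var}(x_t)=I_m+bb'$, $\operatorname{Cov}(x_t,a_t)=b(1,1)/2$ and $\operatorname{Var}(a_t)=I_2$. The law of the data therefore does not depend on $\theta$.

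Compare $\theta=0$ with $\theta=\lambda^{-1/q}/4$. Both models lie in $\mathcal P(q,\lambda)$, because $\|\Sigma_\theta\|\le3/2$ and the sum of $q$th powers in each row of $\Sigma_\theta$ is at most $(1+6\theta)^q+s(6\theta)^q\le6$. By (A.5), each of the three population quantities changes by at least a constant times $\theta$. This proves (9).

The two models also satisfy $\|\Sigma_\theta-\Sigma_0\|=\lambda^{1-1/q}/2$. The triangle inequality gives the last assertion of the theorem.

**Case (ii).** Give units $2,\dots,m$ independent standard normal errors and loadings $\pm\sqrt{\lambda/(m-1)}$, with independent uniform signs. Call this loading vector $b$, and call the data on these units $X_\circ$.

Let $o_t=(x_{t,1},y_{t+h},w_t)'$ have loading vector $k$ and error covariance $I_3-kk'$. Take $k=(\pi,0,0)'$ for the loading target and $k=(0,\pi,\pi)'$ for the regression targets. We compare $\pi=0$ with $\pi^2=c_0d_{NT}$ for a small constant $c_0$. By (A.5), the population quantities differ by at least $\pi^2$.

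Let $P_0$ be the law under which all entries of $X_\circ$ and $(o_t)$ are independent standard normal. It suffices to show that each of the two mixtures is within $1/8$ of $P_0$.

The sequence $(o_t)$ has the same law under the mixture and under $P_0$. The likelihood ratio is therefore the average of

$$\exp\{F'X_\circ b-\|F\|^2\|b\|^2/2\}$$

over $b$ and over the conditional law of $F$ given $(o_t)$. Let $Z$ be this average restricted to $\|F\|^2\le4T$. Then $\mathbb E_0Z\to1$.

Let $\tilde b$ be an independent copy of $b$, and let $\tilde F$ be a copy of $F$ that is conditionally independent of $F$ given $(o_t)$. With $\vartheta=\lambda^2/\{2(m-1)\}$, the inequality $\cosh x\le e^{x^2/2}$ gives

$$\mathbb E_0Z^2\le\mathbb E\big[1\{\|F\|^2\le4T\}\,e^{(F'\tilde F)(b'\tilde b)}\big]\le\mathbb E\big[1\{\|F\|^2\le4T\}\,e^{\vartheta(F'\tilde F)^2}\big].$$

Unconditionally, the pairs $(f_t,\tilde f_t)$ are i.i.d. bivariate normal with unit variances and correlation $\varrho=\|k\|^2\le2\pi^2$. So $\tilde F=\varrho F+\sqrt{1-\varrho^2}\,g$, with $g$ standard normal and independent of $F$. On the truncation event,

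$$(F'\tilde F)^2\le32\varrho^2T^2+8T(F'g/\|F\|)^2.$$

Hence

$$\mathbb E_0Z^2\le\exp(32\vartheta\varrho^2T^2)\,(1-16\vartheta T)^{-1/2}.$$

Here $\vartheta T\to0$ and $\vartheta\varrho^2T^2\lesssim c_0^2$. For small $c_0$ and large $N$, the variance of $Z$ is as small as we wish. The truncated part has vanishing mass, so the required total variation bound follows. ∎

### A.5 Proof of Theorem 5

Choose $\varepsilon>0$ so small that $d=\lambda T^{2\varepsilon}$ is both $o(N)$ and $o(T^{q/2})$. Put $\tau=T^{-1/2-\varepsilon}$ and $\theta=d\tau$. Then

$$d\tau^q\to0,\qquad\theta\to0,\qquad\theta/\lambda=T^{-1/2+\varepsilon}.$$

Split the units into two groups of size $m=\lfloor N/2\rfloor$. A leftover unit and any further covariates are independent noise. Let $\iota=m^{-1/2}(1,\dots,1)'$ and $g=(1,1)'/\sqrt2$. For an $m\times m$ matrix $A$, generate i.i.d. Gaussian data by

$$x_t^{(1)}=2\sqrt{2\lambda}\,\iota f_{t,1}+e_t^{(1)},\qquad x_t^{(2)}=Ax_t^{(1)}+\sqrt{2\lambda}\,\iota f_{t,2}+e_t^{(2)},\qquad a_t=\tfrac12(1,1)'g'f_t+v_t. \tag{A.6}$$

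Here $f_t,e_t^{(1)},e_t^{(2)}$ are independent standard normal, and $v_t$ is independent of them with $\operatorname{Var}(a_t)=I_2$.

**Two indistinguishable priors.** Fix an integer $k_0$ with $N^2T^{-\varepsilon(k_0+1)}\to0$. Let $l_0,\dots,l_{k_0}$ be the Lagrange basis polynomials for the nodes $0,\tau,\dots,k_0\tau$, evaluated at $s=\theta/m$. Since $s/\tau=d/m\to0$, we have $l_0=1+O(d/m)$ and $l_k=O(d/m)$ for $k\ge1$.

Interpolation is exact for polynomials of degree at most $k_0$. Writing $\delta_x$ for a point mass, the measures

$$\sum_kl_k^+\delta_{k\tau}\qquad\text{and}\qquad\delta_s+\sum_kl_k^-\delta_{k\tau}$$

therefore have the same moments of orders $0,\dots,k_0$. Normalize them to probability measures $\mu_0$ and $\mu_1$. Under prior $j$, the entries of $A$ are i.i.d. with law $\mu_j$.

Change the entries from $\mu_0$ to $\mu_1$ one at a time. Condition on the other entries and on $(f_t,x_t^{(1)},a_t)_{t\le T}$. The data then depend on $A_{ik}$ only through one $N(A_{ik}R_k,1)$ variable, where $R_k^2=\sum_t(x^{(1)}_{t,k})^2$.

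Expand the normal density in its mean to order $k_0$. The matched moments cancel, and the remainder has $L^1$ norm $O((\tau R_k)^{k_0+1})$. Since $\mathbb ER_k^{k_0+1}=O(T^{(k_0+1)/2})$, the total variation between the two mixtures is $O(m^2T^{-\varepsilon(k_0+1)})=o(1)$.

**Membership in the class.** Under prior $j$, write $A=A_j+\theta_j\iota\iota'$, with $\theta_0=0$ and $\theta_1=\theta$. The entries of $A_j$ are $O(\tau)$, and they are nonzero with probability $O(d/m)$. By Chernoff's bound, with probability tending to one every row and column of $A_j$ has $O(d)$ nonzero entries. Restrict both priors to this event, which changes the total variation by $o(1)$.

Define

$$\Sigma(A)=\begin{pmatrix}I_m&A'\\A&I_m+AA'\end{pmatrix},\qquad\mathsf C=\begin{pmatrix}\iota&0\\A_j\iota&\iota\end{pmatrix},\qquad\mathsf B=\sqrt{2\lambda}\begin{pmatrix}2&0\\2\theta_j&1\end{pmatrix}.$$

In (A.6), $x_t$ is the sum of $\mathsf{CB}f_t$ and an independent vector with covariance matrix $\Sigma(A)$. Direct multiplication gives

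$$\Sigma(A)=\Sigma(A_j)+\mathsf C\begin{pmatrix}0&\theta_j\\\theta_j&\theta_j^2\end{pmatrix}\mathsf C'.$$

It follows that

$$\operatorname{Var}(x_t)=\mathsf{CB}\Psi_j\mathsf B'\mathsf C'+\Sigma(A_j),\qquad\Psi_j=I_2+\frac1{2\lambda}\begin{pmatrix}0&\theta_j/2\\\theta_j/2&-\theta_j^2\end{pmatrix}.$$

The data thus have the same law as in the Gaussian factor model with

- loadings $\mathsf{CB}\Psi_j^{1/2}$ and error covariance $\Sigma(A_j)$;
- $\Pi=\tfrac12(1,1)'g'\Psi_j^{-1/2}$ and $\operatorname{Var}(v_t)=I_2-\Pi\Pi'$.

We check that this model belongs to $\mathcal P_{\rm d}(q,\lambda)$ after an orthogonal rotation of the factors. The row sums of $q$th powers of $A_j$ and $A_j'$ are $O(d\tau^q)=o(1)$. By subadditivity of $|\cdot|^q$, the same is true of $A_jA_j'$. This gives Assumption 2.

Also $\|A_j\|_\infty+\|A_j'\|_\infty=O(\theta)=o(1)$. Hence $\|\Sigma(A_j)\|=1+o(1)$, $\mathsf C'\mathsf C=I_2+o(1)$, and the rows of $\mathsf C$ have norm at most $2m^{-1/2}$. The signal eigenvalues are therefore $8\lambda(1+o(1))$ and $2\lambda(1+o(1))$, and $\|b_i\|^2\le M\lambda/N$.

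**Separation.** Both components of $a_t$ have a loading vector of length $\pi_j=\frac12(g'\Psi_j^{-1}g)^{1/2}$, which does not depend on $A_j$. We have

$$g'\Psi_0^{-1}g=1,\qquad g'\Psi_1^{-1}g=1-\frac\theta{4\lambda}(1+o(1)).$$

By (A.5), the values of $\|\gamma\|$, and those of $\beta$, differ between the priors by at least a constant times $T^{-1/2+\varepsilon}$. The two-point argument of Section A.4 completes the proof. ∎

### A.6 Proof of Corollary 1

If $\alpha>\alpha^*$, then (7) holds, and Theorems 2 and 3 apply with constants depending only on $(M,r,p)$. If $\alpha<\alpha^*$, one of the two cases of Theorem 4 applies. For the last statement, use Theorem 5 in place of case (i). The models used for the regression targets in case (ii) already lie in $\mathcal P_{\rm d}(q,\lambda)$. ∎

## B Related Lemmas and their Proofs

Lemmas B.1–B.5 assume Assumptions 1, 2 and 3(i), condition (6), and $\Lambda=B'B\succeq\lambda I_r$. They do not require $\Lambda$ to be diagonal.

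**Lemma B.1.** *(i) Let $u,v$ be nonrandom vectors. Whp, the centered average of $(u'\zeta_t)(v'\zeta_t)$ over a block is $O(\nu\|u\|\|v\|)$. Over an interval $I$ of at least $n\ell$ dates it is $O(\sqrt{\ell\log N/|I|}\,\|u\|\|v\|)$, and hence also $O(\nu\|u\|\|v\|)$.*

*(ii) Let $Y$ be an $n\times d$ matrix with independent rows $y_t$ satisfying $\|v'y_t\|_{\psi_2}\le K\|v\|$ for all $v$. Then $\|Y\|\lesssim K(\sqrt n+\sqrt d)$ whp.*

*Proof.* (i) The product has sub-exponential norm at most $M^2\|u\|\|v\|$, so Bernstein's inequality gives the claim for a block. Split an interval into its $\ell$ residue classes modulo $\ell$, decouple each class, and apply the same inequality.

(ii) For a unit vector $v$, we have $\mathbb E\exp(\|Yv\|^2/K^2)\le2^n$. Apply Markov's inequality on a $1/4$-net of the unit sphere with at most $9^d$ points. The failure probability is at most $e^{-n}$. ∎

**Lemma B.2.** *Let $c$ be a sample. Let the matrix $\bar W$ and the vector $v$ be jointly independent of it, with $B'\bar W=I_r$ and $\|\bar W\|\lesssim\rho$. Then*

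$$S_c\bar W=BR+\Gamma+\Sigma\bar W,\qquad R=\Phi_c+G_c'\bar W,\qquad\Gamma=G_c+\Xi_c\bar W,$$

*and whp*

$$R=\Phi_c+O(\nu\rho),\qquad\Gamma=G_c+O(\nu\rho),\qquad\|\Gamma'v\|\lesssim\nu\|v\|,\qquad\|\Gamma\|\lesssim\nu\sqrt N.$$

*Proof.* The identity follows from $S_c=B\Phi_cB'+BG_c'+G_cB'+\Sigma+\Xi_c$. Condition on $(\bar W,v)$ and apply Lemma B.1(i) to the entries of $G_c'\bar W$, $\Xi_c\bar W$, $G_c'v$ and $\bar W'\Xi_cv$. The last bound follows from $\Gamma=O(\nu)$. ∎

**Lemma B.3.** *Whp, the matrices $B'W_a$ are invertible and the following hold.*

*(i) $\|\bar W_0\|\lesssim\rho$.*

*(ii) For $a\ge4$ and a vector $v$ that does not depend on block $a$,*

$$\|\bar W_a\|\lesssim\rho,\qquad\|\bar W_a\|_{\max}\lesssim1/\lambda,\qquad\|(\bar W_a-B\Lambda^{-1})'v\|\lesssim\|v\|/\lambda.$$

*(iii) For distinct $a,b\ge4$ and a symmetric matrix $D$ that depends on neither block,*

$$\|\Lambda^{-1}B'D\bar W_a\|+\|\bar W_b'D\bar W_a\|\lesssim\|D\|/\lambda.$$

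*Proof.* Suppose $W=(B+Z)Q$ with $Q$ invertible, and that $\Theta=\Lambda^{-1}B'Z$ has norm at most $1/2$. Then $B'(B+Z)=\Lambda(I_r+\Theta)$ and $B+Z=B(I_r+\Theta)+P_\perp Z$. Hence

$$\bar W=(B+Z)(I_r+\Theta)^{-1}\Lambda^{-1}=B\Lambda^{-1}+P_\perp Z(I_r+\Theta)^{-1}\Lambda^{-1}. \tag{B.1}$$

Note also that $\|B\Lambda^{-1}\|\le\lambda^{-1/2}$.

(i) Write $X_a=F_aB'+E_a$ and $\tilde F_a=F_a+E_aB\Lambda^{-1}$ for $a=1,2$. Then

$$X_1X_2'=\tilde F_1\Lambda\tilde F_2'+E_1P_\perp E_2'.$$

Lemma B.1 gives $F_a'F_a/n=I_r+O(\nu)$, $\|E_aB\Lambda^{-1}\|\lesssim\sqrt{n/\lambda}$ and $\|E_a\|\lesssim\sqrt n+\sqrt N$. The first term of the display thus has rank $r$, and its $r$th singular value is at least $n\lambda/2$. Conditioning on $E_2$ and using Lemma B.1(ii) gives

$$\|E_1P_\perp E_2'\|\lesssim\sqrt n\,\|E_2\|\lesssim n(1+\sqrt{N/n})=o(n\lambda).$$

By Weyl's inequality, the $r$th singular value of $X_1X_2'$ is at least $n\lambda/3$. Projecting the singular vector equations off the column space of $\tilde F_1$ shows that the component of $V_0$ orthogonal to that space has norm $o(1)$. Hence all singular values of $Q=F_1'V_0/\sqrt n$ are $1+o(1)$.

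Now $W_0=(B+Z)Q$ with $Z=E_1'V_0Q^{-1}/\sqrt n$. The bounds above give $\|Z\|\lesssim1+\sqrt{N/n}$ and $\|\Theta\|\lesssim\lambda^{-1/2}$. Formula (B.1) proves (i).

(ii) Up to an invertible right factor, $W_a$ equals $S_a\bar W_0$. By Lemma B.2, this is $(B+Z)R$ with $R=I_r+O(\nu)$ and $Z=(\Gamma+\Sigma\bar W_0)R^{-1}$.

Since $\|\Sigma\|\lesssim1$, we have $\|Z\|\lesssim\nu\sqrt N+\rho$. For any $v$ not depending on block $a$, we also have $\|Z'v\|\lesssim(\nu+\rho)\|v\|\lesssim\|v\|$. Taking $v$ to be a coordinate vector gives $Z=O(1)$. Taking it to be a column of $B\Lambda^{-1}$ gives $\|\Theta\|\lesssim\lambda^{-1/2}$.

The first form in (B.1) now gives the entrywise bound. The second form gives the other two bounds, the last by applying the inequality for $Z'v$ to $P_\perp v$.

(iii) Part (ii) implies $\|\bar W_a'v\|\lesssim\lambda^{-1/2}\|v\|$. Applying this to the columns of $DB\Lambda^{-1}$ bounds the first term. The columns of $D\bar W_a$ do not depend on block $b$, so

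$$\|(\bar W_b-B\Lambda^{-1})'D\bar W_a\|\lesssim\rho\|D\|/\lambda.$$

Together, these bound the second term. ∎

**Lemma B.4.** *Let $\bar W_a,\bar W_b$ be fresh weights from distinct blocks, and let $c$ be a sample other than blocks $1,2,a,b$. Let $\tilde\Sigma$ be symmetric and not depend on blocks $a,b$. Put $\eta=\|\tilde\Sigma-\Sigma\|_\infty$ and $\xi=\nu\rho+\eta/\lambda$. Whp,*

$$(S_c-\tilde\Sigma)\bar W_a=B\Phi_c+G_c+O(\xi),\qquad\bar W_b'(S_c-\tilde\Sigma)\bar W_a=\Phi_c+O(\xi).$$

*Proof.* Let $D=\tilde\Sigma-\Sigma$. By symmetry, $\|D\|\le\eta$. Lemma B.2 gives $(S_c-\tilde\Sigma)\bar W_a=BR+\Gamma-D\bar W_a$. The first claim follows from that lemma and

$$\|D\bar W_a\|_{\max}\le\eta\|\bar W_a\|_{\max}\lesssim\eta/\lambda.$$

Premultiplying by $\bar W_b'$ gives $R+\bar W_b'\Gamma-\bar W_b'D\bar W_a$. The middle term is $O(\nu\rho)$ by Lemma B.2, and the last is $O(\eta/\lambda)$ by Lemma B.3(iii). ∎

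**Lemma B.5.** *Let $\eta=\|\check\Sigma-\Sigma\|_\infty$ and $\xi=\nu\rho+\eta/\lambda$. Put $\bar B_k=L_k\bar U(\bar W'L_k\bar U)^{-1}$ for $k=1,2$. Whp on the event $\eta\lesssim1$,*

$$\bar B_k=B+O(\nu+\xi),\qquad\bar B_1'\bar B_2=(I_r+Y_1)\Lambda(I_r+Y_2),\qquad Y_1,Y_2=O(\xi).$$

*Proof.* The first claim is immediate from Lemma B.4. Let $D=\check\Sigma-\Sigma$. By Lemma B.2,

$$L_k\bar U=BR_k+Z_k,\qquad Z_k=\Gamma_k-D\bar U.$$

By Lemma B.4, $Q_k=\bar W'L_k\bar U$ satisfies $Q_k=R_k+O(\xi)=I_r+o(1)$. Lemmas B.2 and B.3(iii) give $\Lambda^{-1}B'Z_k=O(\nu\lambda^{-1/2}+\eta/\lambda)=O(\xi)$. Therefore

$$\bar B_k=B(I_r+\tilde Y_k)+P_\perp Z_kQ_k^{-1},\qquad\tilde Y_k=O(\xi).$$

Since $B'P_\perp=0$, it follows that

$$\bar B_1'\bar B_2=(I_r+\tilde Y_1)'\Lambda(I_r+\tilde Y_2)+\mathcal R,\qquad\|\mathcal R\|\lesssim\|Z_1'P_\perp Z_2\|.$$

The matrix $Z_2$ does not depend on the block defining $L_1$, and $D\bar U$ does not depend on the block defining $L_2$. Two applications of Lemma B.2 give

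$$\|Z_1'P_\perp Z_2\|\lesssim\nu\|Z_2\|+\nu\|D\bar U\|+\|D\bar U\|^2\lesssim\nu^2\sqrt N+\nu\eta\rho+\eta^2\rho^2.$$

The right side is at most a constant times $\nu^2\sqrt N+\eta\le\lambda\xi$. Set $Y_1=\tilde Y_1'$ and $Y_2=\tilde Y_2+\Lambda^{-1}(I_r+Y_1)^{-1}\mathcal R$ to finish. ∎

**Lemma B.6.** *Let $\Lambda$ be diagonal and satisfy Assumption 3(ii). There is $c_0>0$, depending only on $(M,r)$, such that $\Lambda Y$ has distinct positive eigenvalues whenever $\|Y-I_r\|\le c_0$. The eigenvector $v_k(Y)$ of the $k$th largest can be scaled to have $k$th entry one. Then $v_k(I_r)$ is the $k$th coordinate vector, and on this neighborhood*

$$\|v_k(Y)-v_k(\tilde Y)\|\lesssim\|Y-\tilde Y\|.$$

*Proof.* Put $Z=Y-I_r$. A vector $v$ with $k$th entry one is an eigenvector, with eigenvalue $\lambda_k\{1+(Zv)_k\}$, if

$$v_j=\frac{(Zv)_j}{(\lambda_k/\lambda_j)\{1+(Zv)_k\}-1}\qquad\text{for all }j\ne k.$$

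For small $|s|$, the function $s\mapsto1/\{a(1+s)-1\}$ and its derivative are bounded, uniformly over $a\ge1+1/M$ and over $0<a\le(1+1/M)^{-1}$.

For small $c_0$, the right side of the display is therefore a contraction of $\{v:v_k=1,\ \|v\|\le2\}$ into itself, and it is Lipschitz in $Z$. Its fixed point is Lipschitz in $Z$ and equals the coordinate vector at $Z=0$. The $r$ eigenvalues found in this way are $\lambda_k(1+O(c_0))$, so they are distinct and ordered. ∎

**Lemma B.7.** *Let Assumption 1 hold. Let $u_t$ be a mean-zero vector of fixed dimension whose entries are products of two linear forms in $\zeta_t$ with coefficient vectors of bounded norm. Suppose that $\Omega[u]\succeq I/M$ and $\max_{t>T_0}\|\check u_t-u_t\|=O_p(\log^{-5}N)$. Then*

$$\hat\Omega[\check u]^{-1/2}\Big\{T^{-1/2}\sum_{t=1}^Tu_t+o_p(1)\Big\}\xrightarrow{d}N(0,I).$$

*Proof.* All moments of $u_t$ are bounded. Davydov's inequality bounds the covariance of two variables with bounded fourth moments, $k$ dates apart, by a constant times $\beta_{\rm mix}(k)^{1/2}$. For $k\ge\ell$ this is smaller than every power of $1/N$. The sum of $u_t$ over any set of $k$ dates therefore has variance $O(k\ell)$.

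Divide the dates into stretches of length $b=\lfloor T^{1/4}\rfloor$, separated by gaps of length $\ell$. The gaps and the final incomplete stretch contribute variance $O(\ell^2/b)$ to the normalized sum. Removing them changes its variance by $O(\ell^{3/2}/\sqrt b)=o(1)$.

Decouple the stretches. The fourth moments of their normalized sums add up to $O(b^3/T)=o(1)$. Lyapunov's theorem gives

$$\Omega[u]^{-1/2}T^{-1/2}\sum_tu_t\xrightarrow{d}N(0,I).$$

The same covariance bound shows that $\hat\Omega[u]$ has mean $\Omega[u]+o(1)$, and that its entries have standard deviation $O(\ell^{3/2}/\sqrt T)$. Since $\max_t\|u_t\|=O_p(\log N)$, we also have

$$\hat\Omega[\check u]-\hat\Omega[u]=O_p(\ell\log^{-4}N)=o_p(1).$$

Together with $\Omega[u]\succeq I/M$, this gives $\hat\Omega[\check u]^{-1/2}\Omega[u]^{1/2}\to I$ in probability, and the claim follows. ∎
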